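\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\PI}[2]{\ensuremath{\mathrm{PI}_{#1}(#2)}}
\newcommand{\CS}[2]{\ensuremath{\mathrm{CS}_{#1}(#2)}}
\newcommand{\CAP}[2]{\ensuremath{\mathrm{cap}_{#1}(#2)_{\le}}}
\newcommand{\VD}{\ensuremath{\mathrm{VD}}}
\newcommand{\CC}{\ensuremath{\mathrm{CC}}}

\begin{document}

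\title{A sharp dichotomy for $p$-walk dimensions\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a volume doubling metric measure space with the chain condition. Suppose that for each $p$ in an \emph{arbitrary} set $I\subseteq(1,+\infty)$ it carries a $p$-energy satisfying the Poincar\'e inequality and the capacity upper bound with $p$-walk dimension $\beta_p$. We show that either $\beta_p=p$ throughout $I$, or $\beta_p-p$ lies between two positive constants on $I$ and $1<\beta_q/\beta_p<q/p$ whenever $p<q$. For finite $I$, every family of numbers allowed by this statement occurs. We also extend the dichotomy to general scale functions.
\end{abstract}

\section{Introduction}

The Brownian motions on the Sierpi\'nski gasket \cite{BP88} and the Sierpi\'nski carpet \cite{BB92} need a time of order $r^\beta$, with $\beta>2$, to leave a ball of radius $r$. Their heat kernels admit upper and lower bounds of the form
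\begin{equation*}\tag*{HK($\beta$)}\label{eq_HK}
\frac{C}{V(x,t^{1/\beta})}\exp\left(-c\left(\frac{d(x,y)^\beta}{t}\right)^{\frac1{\beta-1}}\right),
\end{equation*}
and $\beta$ is known as the walk dimension. Non-linear analogues of the corresponding Dirichlet forms, called $p$-energies, are now available on many fractals, see \cite{HPS04,CGQ22,Kig23,Shi24,MS25,AES25}. Each comes with its own scaling exponent, the $p$-walk dimension $\beta_p\ge p$, and $\beta_2=\beta$. We ask how the numbers $\beta_p$ of one space are related to each other.

Kajino and Shimizu \cite{KS24} used self-similarity to show that $\beta_p>p$ on the gasket and the carpet. On general spaces, results of Baudoin \cite{Bau24} and Shimizu \cite{Shi25} show that $\beta_p$ is non-decreasing and $\beta_p/p$ is non-increasing. Yang \cite[Theorem 2.1]{Yan25b} proved that if the Poincar\'e and cutoff Sobolev inequalities hold for every $p$ in an open interval $I$, then the equality $\beta_p=p$ holds either everywhere or nowhere on $I$. By Eriksson-Bique \cite{Eri26}, the capacity upper bound can replace the cutoff Sobolev inequality here. In \cite[Theorem 2.1]{Yan26}, Yang added that $\beta_p/p$ is strictly decreasing in the second case. The dichotomy in these papers comes from showing that $\{p:\beta_p=p\}$ is open and closed in $I$. It therefore needs energies at all intermediate exponents, and it gives no lower bound for $\beta_p-p$.

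We improve these results in three ways. Firstly, $I$ may be any set, and in the second case there is a \emph{uniform gap} $\beta_p\ge p+\delta$ (Theorem \ref{thm_dichotomy}). The gap is produced by one energy at one exponent. Secondly, we determine exactly which values $\beta_{p_1},\ldots,\beta_{p_k}$ can occur together (Theorem \ref{thm_converse}). Thus Theorem \ref{thm_dichotomy} contains every relation between finitely many walk dimensions that holds in this class of spaces. For spaces with prescribed scaling at a single exponent, see \cite{Bar04,Mur24,AA26}. Thirdly, the dichotomy holds for general scale functions $\Psi_p$ in place of $r^{\beta_p}$, however slowly they deviate from $r^p$ (Theorem \ref{thm_scale}).

The proof of the gap goes as follows. Starting from a cutoff function of small $p$-energy, we use Lipschitz truncation, a classical device (see \cite{AF84}), to obtain a Lipschitz cutoff function whose gradient is small in $L^1$. Let $T$ be the interpolation operator given by a partition of unity made of such functions. It may increase the $L^q$-norm of a gradient. However, for $t$ a small multiple of $1/q$, the operator $(1-t)\mathrm{Id}+tT$ reduces the $q$-th power of this norm by a factor independent of $q$, because the first variation in $t$ sees only the $L^1$-norm. We then compose these operators along a sequence of scales. Accumulating a small gain over many scales is in the spirit of Keith and Laakso \cite{KL04}. For the converse we use weighted relatives of the Laakso diamond, with energies defined as in \cite{AES25}. The generating graph has one loop for each prescribed exponent.

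We write $a\lesssim b$ if $a\le Cb$ for a positive constant $C$ independent of the variables under discussion, and $a\asymp b$ if $a\lesssim b\lesssim a$. The value of $C$ may differ from line to line.

\section{Statement of main results}

We work in the framework of \cite{Yan25b}. Let $(X,d)$ be a metric space with at least two points whose closed balls are compact, and let $m$ be a Radon measure of full support. Balls $B(x,r)$ are open, $V(x,r)=m(B(x,r))$, and $f_B=\fint_Bf\dd m$ is the mean of $f$ over $B$. The norm of $L^p(X;m)$ is $\|\cdot\|_p$. An $r$-net is a maximal set of points at mutual distances at least $r$.

The volume doubling condition \VD\ requires that $V(x,2r)\le C_{VD}V(x,r)$ for all $x\in X$ and $r>0$. The chain condition \CC\ requires that for all $x,y\in X$ and $n\ge1$ there be points $x=x_0,x_1,\ldots,x_n=y$ with $d(x_{k-1},x_k)\le C_{cc}d(x,y)/n$. We assume \CC\ only where it is stated.

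Let $p\in(1,+\infty)$. A \emph{$p$-energy} $(\E,\F)$ consists of a dense subspace $\F$ of $L^p(X;m)$ and the $p$-th power $\E$ of a seminorm on $\F$, with the following properties for $f,g\in\F$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E_closed} $\F$ is complete under $\|f\|_{\F}=\|f\|_p+\E(f)^{1/p}$.
\item\label{E_Markov} If $\varphi:\R\to\R$ is $1$-Lipschitz and $\varphi(0)=0$, then $\varphi(f)\in\F$ and $\E(\varphi(f))\le\E(f)$.
\item\label{E_reg} $\F\cap C_c(X)$ is dense in $\F$, and uniformly dense in $C_c(X)$.
\item\label{E_loc} $\E(f+g)=\E(f)+\E(g)$ if $f,g$ have compact supports and $g$ is constant near the support of $f$.
\item\label{E_Cla} $\E(f+g)+\E(f-g)\ge2\big(\E(f)^{\frac1{p-1}}+\E(g)^{\frac1{p-1}}\big)^{p-1}$ if $p\le2$, and the reverse inequality holds if $p\ge2$.
\item\label{E_alg} If $f,g$ are bounded, then $fg\in\F$ and $\E(fg)^{1/p}\le\|f\|_\infty\E(g)^{1/p}+\|g\|_\infty\E(f)^{1/p}$.
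\end{enumerate}
By \ref{E_Cla}, $\E^{1/p}$ is uniformly convex, so $\F$ is reflexive. Sasaya \cite{Sas25} associates with each $f\in\F$ a canonical Radon measure $\Gamma(f)$, the $p$-energy measure. We use the following properties, in which $U$ is any Borel set.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M_norm} $\Gamma(f)(X)=\E(f)$, and $\Gamma(\cdot)(U)^{1/p}$ is a seminorm.
\item\label{M_loc} If $f,g\in\F\cap C_c(X)$ and $f-g$ is constant on $U$, then $\Gamma(f)(U)=\Gamma(g)(U)$.
\end{enumerate}

A \emph{scale function} is a homeomorphism $\Psi$ of $[0,+\infty)$ with $\Psi(2r)\le C_\Psi\Psi(r)$. Each of the next three conditions is required for all balls $B=B(x,r)$, with uniform constants. The Poincar\'e inequality \PI{p}{\Psi} is
\[
\int_B|f-f_B|^p\dd m\le C_{PI}\Psi(r)\,\Gamma(f)(B(x,A_{PI}r))\quad\text{for all }f\in\F.
\]
The capacity upper bound \CAP{p}{\Psi} asks for $\phi\in\F$ with $\phi=1$ on $B$, $\phi=0$ near $X\setminus B(x,A_{cap}r)$, and
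\[
\E(\phi)\le C_{cap}\frac{V(x,r)}{\Psi(r)}.
\]
The cutoff Sobolev inequality \CS{p}{\Psi} asks for $\phi\in\F$ with $0\le\phi\le1$, equal to $1$ near $\overline B$ and supported in $B'=B(x,A_Sr)$, such that
\[
\int_{B'}|\widetilde f|^p\dd\Gamma(\phi)\le C\,\Gamma(f)(B')+\frac{C}{\Psi(r)}\int_{B'}|f|^p\dd m\quad\text{for all }f\in\F.
\]
Here $\widetilde f$ is a quasi-continuous version of $f$, see \cite[Section 8]{Yan25a}. Under \VD, \CS{p}{\Psi} implies \CAP{p}{\Psi}. When $\Psi(r)=r^{\beta_p}$, we write $\beta_p$ in place of $\Psi$.

Our main results are the following dichotomy and its converse.

\begin{theorem}\label{thm_dichotomy}
Assume \VD\ and \CC. Let $I\subseteq(1,+\infty)$ be any non-empty set. Suppose that for each $p\in I$ some $p$-energy satisfies \PI{p}{\beta_p} and \CAP{p}{\beta_p}. Then
\begin{enumerate}[label=(\roman*)]
\item either $\beta_p=p$ for all $p\in I$,
\item or there is $\delta>0$ such that
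\begin{equation}\label{eq_gap}
p+\delta\le\beta_p\le p+\log_2C_{VD}\quad\text{for all }p\in I,
\end{equation}
and
\begin{equation}\label{eq_mono}
1<\frac{\beta_q}{\beta_p}<\frac qp\quad\text{for all }p,q\in I\text{ with }p<q.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_converse}
Let $1<p_1<\cdots<p_k$ and $b_1,\ldots,b_k\in\R$. Suppose that either $b_i=p_i$ for all $i$, or
\begin{equation}\label{eq_b}
b_i>p_i\ \text{ for all }i\qquad\text{and}\qquad1<\frac{b_j}{b_i}<\frac{p_j}{p_i}\ \text{ for all }i<j.
\end{equation}
Then there is a compact space $(X,d,m)$ satisfying \VD\ and \CC\ which carries, for every $p\in(1,+\infty)$, a $p$-energy satisfying \PI{p}{\beta_p} and \CS{p}{\beta_p}, where $\beta_{p_i}=b_i$ for $i=1,\ldots,k$.
\end{theorem}

For example, for $1<p<q$ the set of possible pairs $(\beta_p,\beta_q)$ is exactly
\[
\{(p,q)\}\cup\Big\{(a,b):\max\{a,q\}<b<\frac qp\,a\Big\}.
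\]

\begin{remark}
The main point of Theorem \ref{thm_dichotomy} is the lower bound in \eqref{eq_gap}. For open intervals $I$, the second inequality in \eqref{eq_mono} is \cite[Theorem 2.1]{Yan26}. The upper bound in \eqref{eq_gap} is of a known type, compare \cite[Proposition 2.1]{Yan25a}. We include short proofs of both.

Theorem \ref{thm_converse} shows that $\delta$ cannot be bounded below in terms of one pair $(p,\beta_p)$ alone. It also shows that $p\mapsto\beta_p$ can fail to be either convex or concave: take $(\beta_2,\beta_3,\beta_4,\beta_5)=(4,5,\frac{13}2,7)$. For infinite $I$ we do not describe the possible functions exactly. By monotonicity, however, interpolation on finer and finer grids shows that every function on $(1,+\infty)$ satisfying $\beta_p>p$ and \eqref{eq_mono} is a locally uniform limit of functions which occur. Our examples are in general not Ahlfors regular; in that smaller class there is a further restriction involving the dimension, see \cite{Yan26}.
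\end{remark}

For a scale function $\Psi_p$ attached to the exponent $p$, we measure its deviation from $r^p$ between two scales by
\[
D_p(r,R)=\frac{\Psi_p(R)/R^p}{\Psi_p(r)/r^p},\qquad0<r\le R.
\]
If $\Psi_p(r)=r^{\beta_p}$, then $D_p(r,R)=(R/r)^{\beta_p-p}$.

\begin{theorem}\label{thm_scale}
Assume \VD. Let $I\subseteq(1,+\infty)$ be any set. Suppose that for each $p\in I$ some $p$-energy satisfies \PI{p}{\Psi_p} and \CAP{p}{\Psi_p}. Then for each $p\in I$ there is $\theta_p>0$ such that for every $q\in I$, with some $c_{p,q}>0$,
\begin{equation}\label{eq_compare}
D_q(r,R)\ge c_{p,q}D_p(r,R)^{\theta_p}\quad\text{for all }0<r\le R<\diam X.
\end{equation}
In particular, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Either $\Psi_p(r)\asymp r^p$ on $(0,1)$ for all $p\in I$, or $\lim_{r\downarrow0}\Psi_p(r)/r^p=0$ for all $p\in I$.
\item If $X$ is unbounded, then either $\Psi_p(r)\asymp r^p$ on $(1,+\infty)$ for all $p\in I$, or $\Psi_p(r)/r^p\to+\infty$ as $r\to+\infty$ for all $p\in I$.
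\end{enumerate}
\end{theorem}

For a fixed $p$ and under \CC, Chen \cite{Che26} showed that the first behavior in (a) occurs exactly when some curve family has positive $p$-modulus.

The key ingredient is a construction of cutoff functions for all exponents from an energy at one exponent. For $q\in[1,+\infty)$, let
\[
E_q(f,r)=\int_X\fint_{B(x,r)}|f(x)-f(y)|^q\dd m(y)\dd m(x),
\]
and put $R_*=\frac18\diam X\in(0,+\infty]$.

\begin{theorem}\label{thm_cutoff}
Assume \VD. Suppose that for one $p\in(1,+\infty)$ some $p$-energy satisfies \PI{p}{\Psi_p} and \CAP{p}{\Psi_p}. There are $\theta,C>0$, depending only on $p$, $C_{\Psi_p}$ and the constants in these conditions, with the following property. For all $q\in[1,+\infty)$, $x\in X$ and $R\in(0,R_*)$, there is $f\in C_c(X)$ with $1_{B(x,R)}\le f\le1_{B(x,2R)}$ and
\[
E_q(f,r)\le C^q\,V(x,R)\left(\frac rR\right)^qD_p(r,R)^{-\theta}\quad\text{for all }r\in(0,R].
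\]
\end{theorem}

This gives information even when no $q$-energy is known to exist. The critical Besov exponent $\alpha_q(X)$ is the supremum of those $\alpha$ for which $\sup_{r>0}r^{-\alpha q}E_q(f,r)<+\infty$ for some non-constant $f\in L^q(X;m)$.

\begin{corollary}
Assume \VD. Suppose that for one $p$ some $p$-energy satisfies \PI{p}{\beta_p} and \CAP{p}{\beta_p} with $\beta_p>p$. Then there is $\delta>0$ such that $\alpha_q(X)\ge1+\delta/q$ for all $q\in[1,+\infty)$.
\end{corollary}

\begin{proof}
Take $f$ from Theorem \ref{thm_cutoff} and $\delta=\theta(\beta_p-p)$. For $r>R$ use \eqref{eq_trivial} below.
\end{proof}

The corollary applies with $p=2$ to any strongly local regular Dirichlet form satisfying \VD\ and \ref{eq_HK} with $\beta>2$, since these imply \PI{2}{\beta} and \CS{2}{\beta}, see \cite{GHL15,KM20}.

Section \ref{sec_cutoff} contains the proof of Theorem \ref{thm_cutoff}. Theorems \ref{thm_scale} and \ref{thm_dichotomy} are deduced in Section \ref{sec_dichotomy}, and Theorem \ref{thm_converse} is proved in Section \ref{sec_converse}.

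\section{Proof of Theorem \ref{thm_cutoff}}\label{sec_cutoff}

In this section the hypotheses of Theorem \ref{thm_cutoff} are in force, $\Psi=\Psi_p$ and $D=D_p$. Implicit constants depend only on the data listed there.

By \VD\ and Fubini's theorem, for $h\ge0$ and $r>0$,
\begin{equation}\label{eq_Fubini}
C_{VD}^{-1}\int_Xh\dd m\le\int_Xh_{B(x,r)}\dd m(x)\le C_{VD}\int_Xh\dd m.
\end{equation}
Hence the seminorm $E_q(\cdot,r)^{1/q}$ satisfies
\begin{equation}\label{eq_trivial}
E_q(f,r)^{1/q}\le(1+C_{VD})\|f\|_q.
\end{equation}
Let $\Omega_p(f;x,r)=\fint_{B(x,r)}|f-f_{B(x,r)}|^p\dd m$. Applying \eqref{eq_Fubini} to the inner integral of $E_p$ gives
\begin{equation}\label{eq_EOmega}
E_p(f,r)\lesssim\int_X\Omega_p(f;x,2r)\dd m(x)\quad\text{for }f\in L^p(X;m),
\end{equation}
while \PI{p}{\Psi}, \VD\ and Fubini's theorem give
\begin{equation}\label{eq_OmegaE}
\int_X\Omega_p(f;x,r)\dd m(x)\lesssim\Psi(r)\E(f)\quad\text{for }f\in\F.
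\end{equation}

All our partitions of unity have the same form. Let $v_1,v_2,\ldots$ take values in $[0,1]$ and have locally finite supports, and suppose that at each point some $v_i$ equals $1$. Then
\begin{equation}\label{eq_partition}
\psi_i=v_i\prod_{j<i}(1-v_j)\qquad\text{satisfy}\qquad0\le\psi_i\le v_i,\quad\sum_i\psi_i=1.
\end{equation}
Factors with $v_iv_j\equiv0$ can be omitted from the product.

We begin with two standard facts. By \ref{E_Markov} and \ref{E_reg}, for any compact set $U_0$ inside a bounded open set $U_1$ there is $\chi\in\F\cap C_c(X)$ with $1_{U_0}\le\chi\le1_{U_1}$.

\begin{lemma}\label{lem_cont}
Let $A=3A_{cap}$. For every ball $B(x,r)$ there is $\phi\in\F\cap C_c(X)$ with $1_{B(x,r)}\le\phi\le1_{B(x,Ar)}$ and $\E(\phi)\lesssim V(x,r)/\Psi(r)$.
\end{lemma}

\begin{proof}
By \CAP{p}{\Psi} and \ref{E_Markov}, some $\varphi\in\F$ satisfies this energy bound and $1_{B(x,2r)}\le\varphi\le1_{B(x,2A_{cap}r)}$. Choose $\chi_1,\chi_2\in\F\cap C_c(X)$ with $1_{B(x,r)}\le\chi_1\le\varphi\le\chi_2\le1_{B(x,Ar)}$, and $\varphi_n\in\F\cap C_c(X)$ tending to $\varphi$ in $\F$. The functions $(\varphi_n\vee\chi_1)\wedge\chi_2$ are bounded in $\F$ and tend to $\varphi$ in $L^p$. By reflexivity and Mazur's lemma, convex combinations of them tend to $\varphi$ in $\F$. One of these serves as $\phi$.
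\end{proof}

The first part of the next lemma is a form of the weak monotonicity in \cite{Shi25}. For the second part, compare \cite[Proposition 2.1]{Yan25a} and \cite[Proposition 2.4]{BPY26}.

\begin{lemma}\label{lem_lower}
If $0<r\le R<R_*$ and $f$ is a Borel function with $1_{B(x,R)}\le f\le1_{B(x,2R)}$, then
\begin{equation}\label{eq_lower}
E_p(f,r)\gtrsim V(x,R)\frac{\Psi(r)}{\Psi(R)}.
\end{equation}
Moreover,
\begin{equation}\label{eq_D1}
D(r,R)\gtrsim1\quad\text{for all }0<r\le R<\diam X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=r/(2A+4)$, let $\{z_i\}$ be an $\varepsilon$-net, and put $B_i=B(z_i,\varepsilon)$, $B_i^*=B(z_i,r/2)$. Apply \eqref{eq_partition} to the functions given by Lemma \ref{lem_cont} for the balls $B_i$. Each product has boundedly many factors, so \ref{E_alg} gives $\psi_i\in\F\cap C_c(X)$ and $\E(\psi_i)\lesssim m(B_i)/\Psi(r)$. Put
\[
F=\sum_if_{B_i}\psi_i\in\F\cap C_c(X),\qquad a_i=\int_{B_i^*}\fint_{B_i^*}|f(y)-f(y')|^p\dd m(y')\dd m(y).
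\]
By \VD, $\sum_ia_i\lesssim E_p(f,r)$. On $B_i$ we have $F=f_{B_i}+\sum_j(f_{B_j}-f_{B_i})\psi_j$. Only boundedly many $j$ contribute, and for these $B_j\subseteq B_i^*$ and $|f_{B_j}-f_{B_i}|^p\lesssim a_i/m(B_i)$. Hence $\int_{B_i}|f-F|^p\dd m\lesssim a_i$, and $\Gamma(F)(B_i)\lesssim a_i/\Psi(r)$ by \ref{M_norm} and \ref{M_loc}. Summing over $i$ and applying \PI{p}{\Psi} to $F$, we get
\begin{equation}\label{eq_macro}
\inf_{c\in\R}\int_{B(x,4R)}|f-c|^p\dd m\lesssim\frac{\Psi(R)}{\Psi(r)}E_p(f,r).
\end{equation}

There is $y$ with $d(x,y)=3R$. Otherwise $B(x,3R)$ would be a compact open proper subset of $X$. Its indicator would lie in $\F\cap C_c(X)$ and have zero energy by \ref{M_loc}, contrary to \PI{p}{\Psi} on a large ball. Since $f=1$ on $B(x,R)$ and $f=0$ on $B(y,R)$, the left side of \eqref{eq_macro} is $\gtrsim V(x,R)$. This proves \eqref{eq_lower}.

Taking $f$ to be $R^{-1}$-Lipschitz, we have $E_p(f,r)\lesssim(r/R)^pV(x,R)$, and \eqref{eq_D1} follows for $R<R_*$. For the remaining $R$, use $D(r,R)\asymp D(r/8,R/8)$.
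\end{proof}

For a Lipschitz function $f$, let $\Lip f$ be its Lipschitz constant and let
\[
L_sf(x)=\Lip\big(f|_{B(x,s)}\big).
\]
This is non-decreasing in $s$ and lower semicontinuous in $x$. We now construct Lipschitz cutoff functions with small gradient in $L^1$.

\begin{lemma}\label{lem_trunc}
Let $A_1=5A+4$. For every $\eta>0$ there are $K,\Lambda>1$ with the following property. If $z\in X$, $0<r\le R<R_*$ and $D(r,R)\ge K$, then there is a function $v$ such that
\[
1_{B(z,R)}\le v\le1_{B(z,A_1R)},\qquad\Lip v\le\frac\Lambda R,\qquad\int_XL_rv\dd m\le\eta\,\frac{V(z,R)}R.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be given by Lemma \ref{lem_cont} for $B(z,5R)$. Let $\lambda\ge1$ be a parameter; implicit constants do not depend on $\lambda$ or $K$. Set
\[
Y=\Big\{x\in X:\Gamma(\phi)(B(x,s))\le\lambda^p\frac{V(x,s)}{\Psi(R)}\text{ for all }s>0\Big\}.
\]
The weak type estimate for the maximal function of a finite measure gives
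\begin{equation}\label{eq_bad}
m(X\setminus Y)\lesssim\lambda^{-p}V(z,R).
\end{equation}
By \ref{M_loc}, $\Gamma(\phi)$ is carried by $B(z,5AR)\setminus B(z,5R)$. Suppose that $d(x,z)<4R$ or $d(x,z)\ge(5A+1)R$. If $B(x,s)$ meets this annulus, then $s\ge R$ and $V(x,s)\gtrsim V(z,R)$. So all such $x$ belong to $Y$ once $\lambda$ exceeds a constant, which we assume.

Let $x,y\in Y$ and $0<s=d(x,y)\le4R$. Compare the means of the continuous function $\phi$ along the balls $B(x,2^{1-j}s)$ and $B(y,2^{-j}s)$, $j\ge0$, noting that $B(y,s)\subseteq B(x,2s)$. By \PI{p}{\Psi} and \eqref{eq_D1},
\begin{equation}\label{eq_tele}
|\phi(x)-\phi(y)|\lesssim\lambda\sum_{j\ge0}\left(\frac{\Psi(2^{-j}s)}{\Psi(R)}\right)^{1/p}\lesssim\lambda\left(\frac{\Psi(s)}{\Psi(R)}\right)^{1/p}.
\end{equation}
Using \eqref{eq_D1} for distances up to $R$ and $0\le\phi\le1$ for larger ones, we find $\Lip(\phi|_Y)\lesssim\lambda/R$. By McShane's theorem, $\phi|_Y$ extends to $u:X\to[0,1]$ with $\Lip u\lesssim\lambda/R$. Then $1_{B(z,4R)}\le u\le1_{B(z,(5A+1)R)}$. Since $\Psi(r)/\Psi(R)\le K^{-1}(r/R)^p$, \eqref{eq_tele} also gives
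\begin{equation}\label{eq_u}
|u(x)-u(y)|\lesssim\frac{\lambda r}R\left(K^{-1/p}+1_{X\setminus Y}(x)+1_{X\setminus Y}(y)\right)\quad\text{if }d(x,y)<4r.
\end{equation}

Let $\{x_i\}$ be an $r$-net. Apply \eqref{eq_partition} to the functions $(2-d(x_i,\cdot)/r)_+\wedge1$ to get a partition of unity $\{\psi_i\}$ with $\Lip\psi_i\lesssim1/r$, and put
\[
v=\sum_iu_{B(x_i,r)}\psi_i.
\]
The value $v(x)$ is a weighted mean of $u$ over $B(x,3r)$. Thus $1_{B(z,R)}\le v\le1_{B(z,A_1R)}$ and $|v-u|\le3r\Lip u$. Subtracting the constant $u(x)$ from each coefficient, we obtain
\[
L_rv(x)\lesssim\frac1r\fint_{B(x,4r)}|u(y)-u(x)|\dd m(y).
\]
The last two bounds give $\Lip v\lesssim\lambda/R$. As $L_rv$ vanishes outside $B(z,(A_1+1)R)$, we conclude from \eqref{eq_u}, \eqref{eq_Fubini} and \eqref{eq_bad} that
\[
\int_XL_rv\dd m\lesssim\left(\lambda K^{-1/p}+\lambda^{1-p}\right)\frac{V(z,R)}R.
\]
Since $p>1$, it remains to choose first $\lambda$ and then $K$ large.
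\end{proof}

The next proposition is the central step. The constant in \ref{S3} is smaller than $1$ and does not depend on $q$.

\begin{proposition}\label{prop_step}
Let $A_2=A_1+3$. There are $K>1$ and $\tau\in(0,1]$ with the following property. If $q\ge1$, $0<r\le R<R_*$ and $D(r,R)\ge K$, then there is a linear operator $S$ on Lipschitz functions such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $Sf(x)$ is a convex combination of values of $f$ in $B(x,A_2R)$,
\item\label{S2} $L_R(Sf)\le2L_{A_2R}f$,
\item\label{S3} $\|L_r(Sf)\|_q^q\le e^{-\tau/2}\|L_{A_2R}f\|_q^q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta>0$, to be fixed shortly, and take $K,\Lambda$ from Lemma \ref{lem_trunc}. Let $\{z_i\}$ be an $R$-net, let $v_i$ be the function given by that lemma for $z_i$, and define $\psi_i$ by \eqref{eq_partition}. Put
\[
Tf=\sum_if(z_i)\psi_i.
\]
By \VD, the set $J(x)=\{i:d(x,z_i)<(A_1+1)R\}$ has at most $N_0$ elements, with $N_0$ independent of $\eta$. On $B(x,R)$ we have $v_i=0$ for $i\notin J(x)$, and so
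\[
Tf=f(x)+\sum_{i\in J(x)}(f(z_i)-f(x))\psi_i\quad\text{on }B(x,R).
\]
Also $L_s\psi_i\le\sum_jL_sv_j$, since all factors in \eqref{eq_partition} take values in $[0,1]$. Therefore, for $s\le R$,
\begin{equation}\label{eq_T}
L_s(Tf)\le g_s\,L_{(A_1+1)R}f,\qquad\text{where }g_s=N_0(A_1+1)R\sum_jL_sv_j.
\end{equation}

Assigning each point to a nearest $z_i$, with ties broken by the index, gives a Borel partition $\{Q_i\}$ with $B(z_i,R/2)\subseteq Q_i\subseteq B(z_i,R)$. By Lemma \ref{lem_trunc} and \VD,
\[
\int_{Q_i}g_r\dd m\le N_0(A_1+1)\,\eta\sum_{j:\,d(z_i,z_j)<(A_1+2)R}V(z_j,R)\le C_0\,\eta\,m(Q_i),
\]
with $C_0$ independent of $\eta$. Fix $\eta=1/(4C_0)$, and then let $\tau=(N_0^2(A_1+1)\Lambda)^{-1}$. We obtain
\begin{equation}\label{eq_g}
0\le\tau g_s\le1\ \text{ for }s\le R,\qquad\fint_{Q_i}g_r\dd m\le\frac14.
\end{equation}

Let $t=\tau/q$ and $S=(1-t)\mathrm{Id}+tT$. Then \ref{S1} is clear, and \eqref{eq_T} gives
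\[
L_s(Sf)\le(1-t+tg_s)L_{(A_1+1)R}f\quad\text{for }s\le R.
\]
This implies \ref{S2}, and $Sf$ is Lipschitz by \ref{S1} and \ref{S2}. Since $e^a\le1+2a$ for $a\in[0,1]$, \eqref{eq_g} yields
\[
\fint_{Q_i}(1-t+tg_r)^q\dd m\le\fint_{Q_i}e^{\tau(g_r-1)}\dd m\le e^{-\tau}\left(1+\frac\tau2\right)\le e^{-\tau/2}.
\]
For $x,y\in Q_i$ we have $B(x,(A_1+1)R)\subseteq B(y,A_2R)$. Hence
\[
\int_{Q_i}(L_r(Sf))^q\dd m\le e^{-\tau/2}m(Q_i)\inf_{Q_i}(L_{A_2R}f)^q\le e^{-\tau/2}\int_{Q_i}(L_{A_2R}f)^q\dd m.
\]
Summing over $i$ proves \ref{S3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cutoff}]
Let $K,\tau$ be as in Proposition \ref{prop_step}. Put $r_0=R/6$, and let $f_0$ be a $(3/R)$-Lipschitz function with $1_{B(x,4R/3)}\le f_0\le1_{B(x,5R/3)}$. Given $r_n$ and $f_n$, put $R_{n+1}=r_n/A_2$. If $D(s,R_{n+1})<K$ for all $s\in(0,R_{n+1}]$, we stop. Otherwise, as $D$ is continuous and equals $1$ on the diagonal, there is a largest $r_{n+1}<R_{n+1}$ with $D(r_{n+1},R_{n+1})=K$. We then let $f_{n+1}=Sf_n$, where $S$ is the operator for $q$ and the scales $r_{n+1},R_{n+1}$.

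Let $a_n=\|L_{r_n}f_n\|_q$. By \ref{S3}, $a_n$ is non-increasing and
\begin{equation}\label{eq_an}
a_n^q\le e^{-\tau n/2}\left(\frac3R\right)^qV(x,2R).
\end{equation}
By \ref{S1} and \ref{S2},
\[
|f_{n+1}-f_n|\le r_nL_{r_n}f_n\le2^nr_n\frac3R.
\]
As $r_{n+1}\le r_n/A_2$ and $A_2>6$, the sequence $f_n$ either terminates or converges uniformly. Let $f$ be its last term or its limit. Then $f$ is continuous and
\begin{equation}\label{eq_tail}
\|f-f_n\|_q\le2r_na_n.
\end{equation}
Since $\sum_nr_n\le R/3$, \ref{S1} shows that $1_{B(x,R)}\le f\le1_{B(x,2R)}$.

Let $r\le r_0$, and let $n$ be the largest index with $r_n\ge r$. By \eqref{eq_trivial}, for each $j$,
\[
E_q(f,r)^{1/q}\le r\|L_rf_j\|_q+(1+C_{VD})\|f-f_j\|_q.
\]
If the construction stops at $n$, or if $r\ge R_{n+1}$, take $j=n$. Then $\|L_rf_j\|_q\le a_n$ and $\|f-f_j\|_q\le2A_2ra_n$. Otherwise $r_{n+1}<r<R_{n+1}$, and we take $j=n+1$. Then $\|L_rf_j\|_q\le2a_n$ by \ref{S2}, and $\|f-f_j\|_q\le2ra_n$ by \eqref{eq_tail}. In all cases,
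\begin{equation}\label{eq_Eq}
E_q(f,r)^{1/q}\le Cra_n
\end{equation}
with $C$ independent of $q$.

Choose a constant $K_1\ge K$ such that $D(s,s')\le K_1$ whenever $s\le s'\le A_2s$. Since $D(s,s'')=D(s,s')D(s',s'')$, the construction gives
\[
D(r,r_n)\le K_1^2,\qquad D(r_j,r_{j-1})\le K_1^2\ \ (1\le j\le n),\qquad D(r_0,R)\le K_1.
\]
So $D(r,R)\le K_1^{2n+3}$. With $\theta=\tau/(4\log K_1)$ it follows that $e^{-\tau n/2}\le eD(r,R)^{-\theta}$. Now \eqref{eq_an} and \eqref{eq_Eq} give the assertion for $r\le r_0$. For $r_0<r\le R$ it follows from \eqref{eq_trivial}, because then $D(r,R)^\theta\le e$.
\end{proof}

\section{Proof of Theorems \ref{thm_scale} and \ref{thm_dichotomy}}\label{sec_dichotomy}

\begin{proof}[Proof of Theorem \ref{thm_scale}]
Let $p,q\in I$ and $R<R_*$. Apply Theorem \ref{thm_cutoff} to the $p$-energy, and let $\theta_p$ and $f$ be the resulting exponent and function. Lemma \ref{lem_lower}, applied to the $q$-energy, gives
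\[
\frac{\Psi_q(r)}{\Psi_q(R)}\lesssim\frac{E_q(f,r)}{V(x,R)}\le C^q\left(\frac rR\right)^qD_p(r,R)^{-\theta_p}\quad\text{for }r\le R.
\]
This is \eqref{eq_compare} for $R<R_*$. For the remaining $R$, pass to the scales $r/8$ and $R/8$.

By \eqref{eq_D1}, $\Psi_p(r)/r^p$ is non-decreasing up to a constant factor on $(0,\diam X)$. So as $r\downarrow0$ it either stays comparable to $1$ or tends to $0$. The latter means that $D_p(r,R)\to+\infty$ for fixed $R$, and by \eqref{eq_compare} this passes from one exponent to all others. This proves (a). For (b), fix $r$ and let $R\to+\infty$.
\end{proof}

For the second inequality in \eqref{eq_mono} we need one more lemma. It combines chains with differentiation of measures, as in the proof of the singularity of energy measures by Kajino and Murugan \cite{KM20}.

Assume \VD\ and \CC, and note that $C_{cc}\ge1$. Let $y\in B(x,r)$, $n\ge1$ and $s=C_{cc}r/n$. A chain of $n$ steps from $x$ to $y$ as in \CC\ stays in $B(x,C_{cc}r)$ and has steps shorter than $s$. Comparing consecutive means, we get for $q\ge1$
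\begin{equation}\label{eq_chain}
|f_{B(x,s)}-f_{B(y,s)}|\le2C_{VD}^2\,n\sup_{z\in B(x,C_{cc}r)}\Omega_q(f;z,2s)^{1/q}.
\end{equation}

\begin{lemma}\label{lem_o}
Assume \VD\ and \CC. Let $(\E,\F)$ be a $q$-energy satisfying \PI{q}{\beta_q} with $\alpha=\beta_q/q>1$. If $f\in\F\cap C_c(X)$ and $1<p<q$, then $E_p(f,r)=o(r^{\alpha p})$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $\omega_r(x)=r^{-\alpha}\Omega_q(f;x,r)^{1/q}$. We first show that $\omega_r\to0$ almost everywhere. Let $\gamma$ be the density of the absolutely continuous part of $\Gamma(f)$. By the differentiation theorem for doubling measures (see \cite[Section 3.4]{HKST15}), $m$-almost every $x$ satisfies
\[
|\Gamma(f)-\gamma(x)m|(B(x,r))=o(V(x,r))\quad\text{as }r\downarrow0.
\]
Fix such an $x$ and an integer $n\ge C_{cc}$, and let $s=C_{cc}r/n$. Below, $C_x$ denotes constants independent of $n$ and $r$. By \VD, for $r$ small enough depending on $x$ and $n$,
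\[
\Gamma(f)(B(z,2A_{PI}s))\le C_xV(z,2s)\quad\text{for all }z\in B(x,C_{cc}r).
\]
For these $z$, \PI{q}{\beta_q} gives $\Omega_q(f;z,2s)^{1/q}\le C_xs^\alpha$. Together with \eqref{eq_chain}, this shows that
\[
\fint_{B(y,s)}|f-f_{B(x,s)}|^q\dd m\le(C_xns^\alpha)^q\quad\text{for all }y\in B(x,r).
\]
Let $y$ range over an $s$-net of $B(x,r)$. The balls $B(y,s)$ cover $B(x,r)$, and the sum of their measures is at most $CV(x,r)$. Hence $\varlimsup_{r\downarrow0}\omega_r(x)\le C_xn^{1-\alpha}$. Letting $n\to+\infty$ gives $\omega_r(x)\to0$.

The functions $\omega_r$, $r\le1$, vanish outside a fixed ball and are bounded in $L^q$ by \eqref{eq_OmegaE}, which uses only \VD\ and the Poincar\'e inequality. As $p<q$, they tend to $0$ in $L^p$. Finally, \eqref{eq_EOmega} and H\"older's inequality give $E_p(f,r)\lesssim r^{\alpha p}\|\omega_{2r}\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dichotomy}]
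By \eqref{eq_D1}, $\beta_p\ge p$ on $I$. Suppose that $\beta_{p_0}>p_0$ for some $p_0\in I$. Letting $r\downarrow0$ in \eqref{eq_compare}, we get
\[
\beta_q-q\ge\delta:=\theta_{p_0}(\beta_{p_0}-p_0)>0\quad\text{for all }q\in I.
\]

Fix $x\in X$ and $R<R_*$. For each $p\in I$ choose a continuous function $f_p$ in the domain of the $p$-energy with $1_{B(x,R)}\le f_p\le1_{B(x,2R)}$. Constants may now depend on these choices.

Take $y$ with $d(x,y)=3R$, and apply \eqref{eq_chain} to $f_p$ with $r=4R$. For large $n$ its left side equals $1$. By \VD, $V(z,2s)\gtrsim n^{-\log_2C_{VD}}$ for $z\in B(x,4C_{cc}R)$. So \PI{p}{\beta_p} gives $1\lesssim n^{p-\beta_p+\log_2C_{VD}}$, which completes the proof of \eqref{eq_gap}.

Let $p<q$ belong to $I$. By \eqref{eq_lower}, the uniform continuity of $f_p$, \eqref{eq_EOmega} and \eqref{eq_OmegaE},
\[
r^{\beta_q}\lesssim E_q(f_p,r)\le\sup_{d(z,z')<r}|f_p(z)-f_p(z')|^{q-p}\,E_p(f_p,r)=o(r^{\beta_p})\quad\text{as }r\downarrow0.
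\]
Thus $\beta_q>\beta_p$. Since $\beta_q>q$, \eqref{eq_lower} and Lemma \ref{lem_o} give
\[
r^{\beta_p}\lesssim E_p(f_q,r)=o(r^{p\beta_q/q}).
\]
Thus $\beta_p>p\beta_q/q$, and \eqref{eq_mono} follows.
\end{proof}

\section{Proof of Theorem \ref{thm_converse}}\label{sec_converse}

Let $k\ge1$, $N>2k$ and $\ell_1,\ldots,\ell_k\ge2$ be integers. Start from the path with vertices $0,1,\ldots,N$, called the spine. For each $i$, join the endpoints of the edge $e_i=\{2i-1,2i\}$ by an additional path of $\ell_i$ edges, called the $i$-th detour. Let $G$ be the resulting graph and $W$ its edge set. All degrees are at most $3$. The vertices $0$ and $N$ have degree $1$ and are at distance $N$. Orient each edge $e$ from $e^-$ to $e^+$, and write $\nabla u(e)=u(e^+)-u(e^-)$.

Let $(\mu_e)_{e\in W}$ be a probability vector with positive entries. We require that all spine edges other than $e_1,\ldots,e_k$ have the same weight $\mu_0$, and that all edges of the $i$-th detour have the same weight $t_i/\ell_i$. For $p>1$ define $\sigma_p$ by
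\begin{equation}\label{eq_sigma}
\frac1{\sigma_p}=\min\Big\{\sum_{e\in W}\mu_e|\nabla u(e)|^p:u(0)=0,\ u(N)=1\Big\}.
\end{equation}
By convexity, the minimizer $h$ is linear along each detour. So $e_i$ and its detour act as one edge of weight $c_i(p)=\mu_{e_i}+t_i\ell_i^{-p}$. H\"older's inequality along the spine then gives
\begin{equation}\label{eq_series}
\sigma_p^{\frac1{p-1}}=(N-k)\mu_0^{-\frac1{p-1}}+\sum_{i=1}^kc_i(p)^{-\frac1{p-1}},
\end{equation}
and the $N$ increments of $h$ along the spine are proportional to the corresponding numbers $\mu_0^{-1/(p-1)}$ and $c_i(p)^{-1/(p-1)}$. In particular, for some $\kappa<1$,
\begin{equation}\label{eq_h}
\sigma_p\mu_0>1,\qquad0\le h\le1,\qquad0<|\nabla h(e)|\le\kappa\ \text{ for all }e\in W.
\end{equation}

\begin{proposition}\label{prop_space}
There is a compact space $(X,d,m)$ satisfying \VD\ and \CC\ which carries, for every $p\in(1,+\infty)$, a $p$-energy satisfying \PI{p}{\beta_p} and \CS{p}{\beta_p} with $N^{\beta_p}=\sigma_p$.
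\end{proposition}

For uniform weights, energies of this kind are constructed in \cite{AES25}. We need non-uniform weights, so we give a full proof. The embedding into $L^p$ follows the treatment of non-regular harmonic structures in \cite[Chapter 3]{Kig01}.

\begin{proof}
Constants in this proof depend only on $G$, $\mu$ and $p$.

\emph{Step 1: the space.} Let $G_0$ be a single oriented edge, labelled by the empty word $\emptyset$. Obtain $G_{n+1}$ from $G_n$ by replacing each edge $w$ with a copy of $G$, identifying $0$ with $w^-$ and $N$ with $w^+$. The edges of $G_n$ are labelled by the words $w\in W^n$. We write $|w|=n$, and $\mu_w$ for the product of the weights of the letters of $w$. The vertex sets $Z_n$ increase, all degrees remain at most $3$, and the rescaled graph metrics $N^{-n}d_{G_n}$ are compatible. Let $(X,d)$ be the completion of $Z=\bigcup_nZ_n$, and let the cell $X_w$ be the closure of the set of endpoints of all edges whose labels begin with $w$.

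Summing a geometric series gives $\diam X_w\lesssim N^{-|w|}$, so $X$ is compact. Shortest paths in $G_n$, for large $n$, give \CC. For distinct $w,w'\in W^n$, $x\in X_w$ and $y\in X_{w'}$, we have
\[
d(x,y)=\min\{d(x,a)+d(a,a')+d(a',y):a\in\{w^\pm\},\ a'\in\{(w')^\pm\}\}.
\]
Indeed, this holds for vertices and extends by continuity. So two cells of level $n$ meet only at common endpoints, and if there is none, their distance is at least $N^{-n}$. Let $X_w^*$ be the union of the at most five cells of level $|w|$ which meet $X_w$. Then
\begin{equation}\label{eq_star}
B(x,N^{-|w|})\subseteq X_w^*\quad\text{for }x\in X_w.
\end{equation}

Let $m$ be the image of $\mu^{\otimes\mathbb N}$ under the coding map $W^{\mathbb N}\to X$. This map is at most three-to-one, so $m(Z)=0$ and $m(X_w)=\mu_w$. If $a\in Z_j\setminus Z_{j-1}$, the edges of $G_n$ at $a$, for $n\ge j$, have the same first $j-1$ letters, and their last $n-j$ letters are end edges of the spine, of weight $\mu_0$. Hence adjacent cells of one level have comparable measures. Also, for each $a\in Z$,
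\begin{equation}\label{eq_vertex}
\mu_w\ge c_a\mu_0^{|w|}\quad\text{whenever }a\in\{w^\pm\},
\end{equation}
with some $c_a>0$. For $x\in X_w$, the ball in \eqref{eq_star} contains a subcell of $X_w$ a bounded number of levels down. Therefore $V(x,N^{-|w|})\asymp\mu_w$, and \VD\ follows.

\emph{Step 2: the energy.} Fix $p$ and write $\sigma=\sigma_p>1$. For $u:Z\to\R$ and $n\ge|w|$, put
\[
\E_w^n(u)=\sigma^n\sum_{v\in W^{n-|w|}}\mu_{wv}|\nabla u(wv)|^p.
\]
By \eqref{eq_sigma} this is non-decreasing in $n$. Let $\E_w(u)$ be its limit, let $\E=\E_\emptyset$, and let $\F=\{u:\E(u)<+\infty\}$. Note that $\E=\sum_{w\in W^n}\E_w$ for each $n$.

For $u\in\F$, let $u_n$ be the step function equal to $u(v^-)$ on $X_v\setminus Z$ for $v\in W^n$. Since $G$ is connected,
\begin{equation}\label{eq_incr}
|u_{n+1}-u_n|^p\lesssim\sum_{e\in W}|\nabla u(ve)|^p\lesssim\frac{\E_v(u)}{\sigma^n\mu_v}\quad\text{on }X_v\setminus Z.
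\end{equation}
Thus $\int_{X_w}|u_{n+1}-u_n|^p\dd m\lesssim\sigma^{-n}\E_w(u)$ for $n\ge|w|$. Consequently $u_n$ converges in $L^p$ and almost everywhere to a function $\bar u$, and
\begin{equation}\label{eq_cell}
\int_{X_w}|\bar u-u(w^\pm)|^p\dd m\lesssim\sigma^{-|w|}\E_w(u).
\end{equation}
For $w^+$ we have also used $\mu_w|\nabla u(w)|^p\le\sigma^{-|w|}\E_w(u)$. By \eqref{eq_cell}, \eqref{eq_vertex} and $\sigma\mu_0>1$,
\begin{equation}\label{eq_recover}
u(a)=\lim_{n\to+\infty}\fint_{X_{w_n}}\bar u\dd m\quad\text{if }a\text{ is an endpoint of }w_n\in W^n\text{ for all large }n.
\end{equation}
So $u\mapsto\bar u$ is injective, and we regard $\F$ as a subspace of $L^p(X;m)$. A continuous function belongs to $\F$ exactly when its restriction to $Z$ has finite energy.

By \eqref{eq_cell}, a Cauchy sequence in $\F$ converges pointwise on $Z$. It converges in energy because $\E$ is lower semicontinuous under pointwise convergence, and then in $L^p$ to the same limit by \eqref{eq_cell}. This proves \ref{E_closed}. The map $u\mapsto\bar u$ commutes with products and with composition by continuous functions, and $\sup_Z|u|\le\|\bar u\|_\infty$ by \eqref{eq_recover}. So \ref{E_Markov} and \ref{E_alg} pass from $\E_\emptyset^n$ to the limit, as do the classical Clarkson inequalities, which give \ref{E_Cla}. For $f,g$ as in \ref{E_loc} and large $n$, \eqref{eq_recover} shows that $\nabla f$ or $\nabla g$ vanishes on each edge of $G_n$. This gives \ref{E_loc}.

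For $u:Z_n\to\R$, define $H_nu$ on $Z$ by extending $u$ level by level, using on each new copy of $G$ the affine image of $h$ with the given end values. For $|w|\ge n$, the values of $H_nu$ on $X_w\cap Z$ lie between its values at $w^\pm$, and
\begin{equation}\label{eq_harm}
\E_w(H_nu)=\sigma^{|w|}\mu_w|\nabla H_nu(w)|^p,\qquad|\nabla H_nu(w)|\le\kappa^{|w|-n}\max_{W^n}|\nabla u|.
\end{equation}
By \eqref{eq_star}, $H_nu$ is uniformly continuous, so it defines an element of $\F\cap C(X)$. For $g\in C(X)$ we have $H_ng\to g$ uniformly; in particular $\F$ is dense in $L^p$. For $u\in\F$ we have $\E(H_nu)\le\E(u)$ and $\E(\frac12(u+H_nu))\ge\E^n_\emptyset(u)\to\E(u)$. Uniform convexity gives $\E(u-H_nu)\to0$, and then $H_nu\to u$ in $\F$ by \eqref{eq_cell}. This proves \ref{E_reg}, so $(\E,\F)$ is a $p$-energy.

\emph{Step 3: the energy measure.} We claim that
\begin{equation}\label{eq_Gamma}
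\Gamma(f)(X_w)=\E_w(f)\quad\text{for all }f\in\F\text{ and all words }w.
\end{equation}
By density we may assume that $f$ is continuous. Let $c=\frac12(f(w^-)+f(w^+))$ and $g=|f-c|-|f(w^-)-c|$. Applying \ref{M_loc} on subsets of $\{f\ge c\}$ and of $\{f<c\}$, we get $\Gamma(g)=\Gamma(f)$, and so $\E(g)=\E(f)$. Since $\E_v(g)\le\E_v(f)$ for every $v$ of length $|w|$, it follows that $\E_w(g)=\E_w(f)$. As $g(w^\pm)=0$, the function $g1_{X_w}$ is continuous and has energy $\E_w(g)$. By \ref{M_loc} again,
\[
\Gamma(f)(X_w)=\Gamma(g1_{X_w})(X_w)=\Gamma(g1_{X_w})(X)=\E_w(f).
\]

\emph{Step 4: the two inequalities.} Define $\beta_p$ by $N^{\beta_p}=\sigma$. Given $B(x,r)$, let $n\ge0$ be the largest integer with $2r\le N^{-n}$, or let $n=0$ if $2r>1$. Choose $w\in W^n$ with $x\in X_w$. Then $N^{-n}\lesssim r$ and $B(x,2r)\subseteq X_w^*\subseteq B(x,Cr)$. Each cell forming $X_w^*$ shares an endpoint with $w$ and has measure comparable to $\mu_w$. So \eqref{eq_cell} and \eqref{eq_Gamma} give
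\[
\int_{X_w^*}|f-f(w^-)|^p\dd m\lesssim\sigma^{-n}\Gamma(f)(X_w^*)\lesssim r^{\beta_p}\Gamma(f)(B(x,Cr)).
\]
This implies \PI{p}{\beta_p}.

For \CS{p}{\beta_p}, take $\phi=1$ if $2r>1$. Otherwise $\sigma^n\asymp r^{-\beta_p}$. Let $U=Z_n\cap X_w^*$ and $\phi=H_n1_U$. Then $0\le\phi\le1$ and $\phi=1$ on $B(x,2r)$. The function $\phi$ is supported in the union of the cells $X_v$, $v\in W^n$, with an endpoint in $U$. There are boundedly many of these, and they lie in $B(x,A_Sr)$ for a constant $A_S$. For a word $v'$ of length $l\ge n$, \eqref{eq_harm} and \eqref{eq_Gamma} give
\begin{equation}\label{eq_phi}
\Gamma(\phi)(X_{v'})=\sigma^l\mu_{v'}|\nabla\phi(v')|^p\le\sigma^l\mu_{v'}\kappa^{p(l-n)}.
\end{equation}
Appending a letter $e$ to $v'$ multiplies $\Gamma(\phi)(X_{v'})$ by $\sigma\mu_e|\nabla h(e)|^p$. These factors are positive and sum to $1$, so $\Gamma(\phi)$ has no atoms and $\Gamma(\phi)(Z)=0$.

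Let $f\in\F\cap C(X)$ and $v\in W^n$. The step functions $f_l$ converge to $f$ uniformly on $X\setminus Z$. By \eqref{eq_incr} and \eqref{eq_phi},
\[
\int_{X_v}|f_{l+1}-f_l|^p\dd\Gamma(\phi)\lesssim\kappa^{p(l-n)}\E_v(f)\quad\text{for }l\ge n.
\]
Summing the $p$-th roots over $l$, and then using \eqref{eq_cell} and \eqref{eq_Gamma}, we obtain
\[
\int_{X_v}|f|^p\dd\Gamma(\phi)\lesssim\E_v(f)+\sigma^n\mu_v|f(v^-)|^p\lesssim\Gamma(f)(X_v)+\sigma^n\int_{X_v}|f|^p\dd m.
\]
Summing over the cells above gives \CS{p}{\beta_p} for continuous $f$. A general $f\in\F$ is a limit in $\F$ of continuous functions. A subsequence of these converges to $\widetilde f$ quasi-everywhere, hence $\Gamma(\phi)$-almost everywhere (see \cite[Section 8]{Yan25a}), and Fatou's lemma completes the proof.
\end{proof}

It remains to choose $G$ and $\mu$. We arrange that for $p=p_i$ the term containing $c_i$ dominates the right side of \eqref{eq_series}.

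\begin{proof}[Proof of Theorem \ref{thm_converse}]
If $b_i=p_i$ for all $i$, take $[0,1]$ with the Lebesgue measure and the classical $p$-energies. Assume now \eqref{eq_b}. For a large integer $N$ and $t=(t_1,\ldots,t_k)$ in the cube $Q=[\frac1{8k},\frac1{2k}]^k$, let
\[
\ell_i=\left\lceil\left(\frac{N^{b_i}}{4k-1}\right)^{1/p_i}\right\rceil,\qquad\mu_{e_i}=t_iN^{-b_i},\qquad\mu_0=\frac{1-\sum_it_i(1+N^{-b_i})}{N-k},
\]
and give each edge of the $i$-th detour the weight $t_i/\ell_i$. This is a probability vector with $\mu_0\ge\frac1{4N}$, and $c_j(p)=t_j(N^{-b_j}+\ell_j^{-p})$. By \eqref{eq_series},
\[
\left(\frac{\sigma_{p_i}}{N^{b_i}}\right)^{\frac1{p_i-1}}=(N-k)\left(N^{b_i}\mu_0\right)^{-\frac1{p_i-1}}+\sum_{j=1}^k\left(N^{b_i}c_j(p_i)\right)^{-\frac1{p_i-1}}.
\]
Let $N\to+\infty$; the following limits are uniform in $t\in Q$. The first term on the right is $O(N^{(p_i-b_i)/(p_i-1)})$, which tends to $0$ since $b_i>p_i$. By the other inequalities in \eqref{eq_b},
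\begin{align*}
N^{b_i}c_j(p_i)&\gtrsim N^{b_i-b_j}\to+\infty&&\text{if }j<i,\\
N^{b_i}c_j(p_i)&\gtrsim N^{b_i-p_ib_j/p_j}\to+\infty&&\text{if }j>i.
\end{align*}
Finally, $N^{b_i}c_i(p_i)\to4kt_i$ by the choice of $\ell_i$. Therefore the continuous functions
\[
\Phi_i(t)=\frac{N^{b_i}}{\sigma_{p_i}}-1,\qquad i=1,\ldots,k,
\]
converge to $4kt_i-1$ uniformly on $Q$. Fix $N$ so large that each $\Phi_i$ is negative on the face $\{t_i=\frac1{8k}\}$ and positive on the face $\{t_i=\frac1{2k}\}$. By the Poincar\'e--Miranda theorem \cite{Kul97}, $k$ continuous functions on a $k$-dimensional cube with these signs have a common zero. For this $t$ we have $\sigma_{p_i}=N^{b_i}$ for all $i$, and Proposition \ref{prop_space} provides the required space.
\end{proof}

\end{document}
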